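\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\usepackage[a4paper,margin=2.96truecm]{geometry}

\def\eps{{\varepsilon}}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}
\newcommand{\cp}{\mathop{\rm cap}\nolimits}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[A shape optimal control problem without relaxation]
{A shape optimal control problem\\ solved without relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Buttazzo and Velichkov: a cost which is linear in the solution of a Dirichlet problem attains its minimum among the quasi-open sets of bounded volume, whatever the signs of the data. The proof uses neither capacitary measures nor $\gamma$-convergence. We take a weak limit of the states along a minimizing sequence and solve one obstacle problem among the functions having the sign of this limit. The set where the solution does not vanish is an optimal domain.
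\end{abstract}

\maketitle

\section{Introduction}\label{sintro}

This note concerns the existence of solutions to a problem of the type
$$\min\big\{F(\O)\ :\ \O\in\A\big\},$$
in which the cost $F$ depends on the domain $\O$ through a Dirichlet problem. Along a minimizing sequence the domains may develop more and more small holes, and the limit of the states then solves an equation containing a measure; see \cite{bdm91,dmmo87}. Buttazzo and Dal Maso \cite{bdm93} showed that an optimal domain still exists for lower semicontinuous costs which decrease as the domain grows. Later Buttazzo and Velichkov \cite{buve} found that monotonicity is not needed if the cost is linear in the state. Our purpose is to prove their theorem by elementary means.

The data of the problem are:
\begin{itemize}
\item a bounded open set $D\subset\R^d$ (the Lipschitz regularity assumed in \cite{buve} plays no role);
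\item two functions $f,g\in L^2(D)$ of arbitrary sign.
\end{itemize}
The competing domains form the class
$$\A=\big\{\O\subset D\ :\ \O\hbox{ quasi-open, }|\O|\le1\big\}.$$

\subsection{Statement of the problem and main result}

The state associated with a quasi-open set $\O\subset D$ is the weak solution of $-\Delta u=f$ in $H^1_0(\O)$, that is, the unique $u_\O\in H^1_0(\O)$ such that
\be\label{pde}
\int_D\nabla u_\O\cdot\nabla\phi\,dx=\int_D f\phi\,dx\qquad\hbox{for every }\phi\in H^1_0(\O).
\ee
We study the problem
\be\label{minpb}
\min\bigg\{\int_D g\,u_\O\,dx\ :\ \O\in\A\bigg\}.
\ee

\begin{theo}[{\cite[Theorem 1.1]{buve}}]\label{t:existence}
For all $f,g\in L^2(D)$, the minimum in \eqref{minpb} is attained by some $\O_{opt}\in\A$.
\end{theo}

The proof in \cite{buve}, the only one we know in this generality, rests on the relaxation theory of Dirichlet problems. It extends \eqref{minpb} to capacitary measures and obtains an optimal measure from the compactness theorem for $\gamma$-convergence. It then differentiates the cost with respect to the measure, and uses the resulting condition to replace the measure by a domain.

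None of these steps is needed. Let $u$ be a weak limit of the states along a minimizing sequence. We do not look for the equation solved by $u$. We only observe that $u$ satisfies one half of \eqref{pde}, as an inequality, when the test function has the sign of $u$. We then minimize $\int_D\big(\frac12|\nabla\psi|^2+g\psi\big)\,dx$ over the cone of these test functions, call $w$ the minimizer, and set $\O_{opt}=\{w\ne0\}$. Testing the inequality for $u$ with $w$, and the inequality for $w$ with $u$, gives
$$\int_D g\,u_{\O_{opt}}\,dx=-\int_D fw\,dx\le-\int_D\nabla u\cdot\nabla w\,dx\le\int_D gu\,dx,$$
and the last integral is the infimum in \eqref{minpb}.

\subsection{Relation with earlier work}

The link with the obstacle problem comes from \cite[Section 5]{buve}, where it is established for $f\ge0$ in the absence of a volume constraint, separately from the existence proof. That the state and the adjoint state should have opposite signs appears as an optimality condition for potentials in \cite[Lemma 2.1]{bmave}. Lemma \ref{l:sign} below is a form of Kato's inequality \cite{kato}. For $f\ge0$ it expresses the familiar fact that limits of states are subsolutions; see \cite{chdm,dmga} and, for $p$-Laplacian control problems, \cite{bmv}. Lemma \ref{l:density} is a known density property (compare \cite{dmga,stoll}), and we include its standard proof. Existence proofs without $\gamma$-convergence were given in \cite{bush} for costs of energy type, and in \cite{bmv} for $p>d$, where the states converge uniformly; for the Laplacian the latter means $d=1$.

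Our contribution is to pose the obstacle problem on the cone determined by the sign of the limit state. This single choice takes care of the volume constraint and of the changes of sign of both $f$ and $g$.

\subsection{Organization of the paper}

Section \ref{ssob} lists the textbook facts that we use and contains the density lemma. Theorem \ref{t:existence} is proved in Section \ref{sexist}.

\section{Sobolev spaces and quasi-open sets}\label{ssob}

\subsection{Sobolev functions and their representatives}

The capacity $\cp(E)$ of a set $E\subset\R^d$ is the infimum of $\|h\|_{H^1}^2$ over the nonnegative $h\in H^1(\R^d)$ with $h=1$ a.e.\ in a neighborhood of $E$. It is subadditive, and a set of capacity zero lies in open sets of arbitrarily small capacity. We write q.e.\ for ``outside a set of capacity zero''. The following facts can be found in \cite[Chapter 4]{evga} and \cite[Chapter 3]{hepi}.
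\begin{enumerate}[(a)]
\item The space $H^1(\R^d)$ is stable under maxima $\vee$, minima $\wedge$ and truncations. If $u,v\in H^1(\R^d)$, then $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.
\item Every $u\in H^1(\R^d)$ has a representative, unique q.e., which is \emph{quasi-continuous}: its restriction to $\R^d\setminus G$ is continuous for open sets $G$ of arbitrarily small capacity. We always use this representative.
\item If $u,v\in H^1(\R^d)$ and $u\le v$ a.e., then $u\le v$ q.e.
\end{enumerate}

\subsection{Quasi-open sets and a density lemma}

As in \cite{buve}, the quasi-open sets are the sets $\O=\{v>0\}$ with $v\in H^1(\R^d)$, and $H^1_0(\O)$ is the closed subspace of the functions in $H^1(\R^d)$ vanishing q.e.\ outside $\O$. For open sets this is the usual space. We take the elements of $H^1_0(D)$ to be zero at every point outside $D$. Thus, for $w\in H^1_0(D)$, the set $\{w\ne0\}=\{|w|>0\}$ is a quasi-open subset of $D$.

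\begin{lemma}\label{l:density}
Let $w\in H^1_0(D)$ and $\O=\{w\ne0\}$. Then
$$X_w=\big\{\phi\in H^1(\R^d)\ :\ |\phi|\le C|w|\hbox{ a.e., for some constant }C\big\}$$
is a dense linear subspace of $H^1_0(\O)$.
\end{lemma}

\begin{proof}
By (c), $X_w$ is a subspace of $H^1_0(\O)$, so its weak and strong closures agree. By truncation and linearity, it is enough to approximate weakly a function $\phi\in H^1_0(\O)$ with $0\le\phi\le1$.

Given $\eps>0$, choose an open set $G$ with $\cp(G)<\eps$ which contains $\{\phi\ne0\}\setminus\O$, and such that the restrictions of $\phi$ and $w$ to $\R^d\setminus G$ are continuous. Choose $h\ge0$ with $h=1$ a.e.\ on $G$ and $\|h\|_{H^1}^2<\eps$, and put
$$\phi_\eps=(\phi-\eps-h)^+.$$
The set $S=\{\phi\ge\eps\}\setminus G$ is compact and contained in $\O$, so $|w|\ge\delta$ on $S$ for some $\delta>0$. Since $\phi_\eps\le1$, and $\phi_\eps=0$ a.e.\ outside $S$, we get $\phi_\eps\le|w|/\delta$ a.e., that is, $\phi_\eps\in X_w$. Moreover
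$$0\le\phi-\phi_\eps\le(\eps+h)\ind_D\qquad\hbox{and}\qquad|\nabla\phi_\eps|\le|\nabla\phi|+|\nabla h|,$$
so $\phi_\eps\to\phi$ weakly in $H^1(\R^d)$ as $\eps\to0$.
\end{proof}

\section{Existence of optimal shapes}\label{sexist}

For $u\in H^1_0(D)$ we define
$$K(u)=\Big\{\psi\in H^1_0(D)\ :\ \psi\ge0\hbox{ a.e.\ on }\{u\ge0\},\quad\psi\le0\hbox{ a.e.\ on }\{u\le0\}\Big\}.$$
This is a closed convex cone containing $u$. Each $\psi\in K(u)$ satisfies $u\psi>0$ a.e.\ on $\{\psi\ne0\}$.

\begin{lemma}\label{l:sign}
Let $\O_n\subset D$ be quasi-open sets whose states $u_n=u_{\O_n}$ converge to $u$ weakly in $H^1_0(D)$ and almost everywhere. Then
\be\label{e:sign}
\int_D\nabla u\cdot\nabla\psi\,dx\le\int_D f\psi\,dx\qquad\hbox{for every }\psi\in K(u).
\ee
\end{lemma}

\begin{proof}
Fix $\psi\in K(u)$ and set $E_n=\{u_n\psi>0\}$ and $E_{n,k}=E_n\cap\{|\psi|\le k|u_n|\}$, for $k\ge1$. The function
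$$\phi_{n,k}=(\psi^+\wedge ku_n^+)-(\psi^-\wedge ku_n^-)$$
equals $\psi$ on $E_{n,k}$, equals $ku_n$ on $E_n\setminus E_{n,k}$, and vanishes outside $E_n$. It belongs to $H^1_0(\O_n)$ because $|\phi_{n,k}|\le k|u_n|$. Hence, by \eqref{pde} and (a),
$$\int_{E_{n,k}}\nabla u_n\cdot\nabla\psi\,dx+k\int_{E_n\setminus E_{n,k}}|\nabla u_n|^2\,dx=\int_D f\phi_{n,k}\,dx.$$
We drop the second integral and let $k\to\infty$. Since $E_{n,k}$ increases to $E_n$ and $|\phi_{n,k}|\le|\psi|$, dominated convergence gives
\be\label{e:kato}
\int_{E_n}\nabla u_n\cdot\nabla\psi\,dx\le\int_{E_n}f\psi\,dx.
\ee
Now $\ind_{E_n}\to1$ a.e.\ on $\{\psi\ne0\}$, because $u_n\psi\to u\psi>0$ there, while $\nabla\psi=0$ a.e.\ on $\{\psi=0\}$. Therefore $\ind_{E_n}\psi\to\psi$ and $\ind_{E_n}\nabla\psi\to\nabla\psi$ strongly in $L^2$. As $\nabla u_n\to\nabla u$ weakly in $L^2$, the limit of \eqref{e:kato} is \eqref{e:sign}.
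\end{proof}

\begin{proof}[Proof of Theorem \ref{t:existence}]
Let $\O_n\in\A$ be a minimizing sequence and let $u_n=u_{\O_n}$. Taking $\phi=u_n$ in \eqref{pde} and using the Poincar\'e inequality, we see that $u_n$ is bounded in $H^1_0(D)$. By Rellich's theorem, a subsequence converges to some $u$ weakly in $H^1_0(D)$, strongly in $L^2(D)$ and a.e. Thus $\int_D gu\,dx$ is the infimum in \eqref{minpb}.

Let $w$ be the solution of the obstacle problem
$$\min\bigg\{\frac12\int_D|\nabla\psi|^2\,dx+\int_D g\psi\,dx\ :\ \psi\in K(u)\bigg\},$$
which exists because $K(u)$ is nonempty, closed and convex. We claim that $\O=\{w\ne0\}$ is optimal. Since $w\in K(u)$, we have
\be\label{e:fatou}
\ind_\O\le\ind_{\{u\ne0\}}\le\liminf_{n\to\infty}\ind_{\O_n}\qquad\hbox{a.e.},
\ee
so $\O\in\A$ by Fatou's lemma. The minimality of $w$ gives
\be\label{e:vi}
\int_D\nabla w\cdot\nabla\phi\,dx+\int_D g\phi\,dx\ge0\qquad\hbox{whenever $w+t\phi\in K(u)$ for all small $t>0$}.
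\ee
If $\phi\in X_w$ and $t$ is small, then $w\pm t\phi$ have a.e.\ the same sign as $w$, and so belong to $K(u)$. Hence equality holds in \eqref{e:vi} for every $\phi\in X_w$ and, by Lemma \ref{l:density}, for every $\phi\in H^1_0(\O)$. Using this equality with $\phi=u_\O$, and then \eqref{pde} with $\phi=w$, we find
$$\int_D g\,u_\O\,dx=-\int_D\nabla w\cdot\nabla u_\O\,dx=-\int_D fw\,dx.$$
Finally we apply \eqref{e:sign} with $\psi=w$, and \eqref{e:vi} with $\phi=u$, which is allowed because the convex cone $K(u)$ contains both $w$ and $u$. This yields
$$-\int_D fw\,dx\le-\int_D\nabla u\cdot\nabla w\,dx\le\int_D gu\,dx.$$
The cost of $\O$ therefore does not exceed the infimum, and $\O$ solves \eqref{minpb}.
\end{proof}

\begin{rema}
The same argument applies to the cost $\int_D g\,u_\O\,dx+\int_\O Q\,dx$, for any measurable $Q\ge0$. Indeed, the set $\O$ built above satisfies $\int_D g\,u_\O\,dx\le\lim_n\int_D g\,u_n\,dx$, and \eqref{e:fatou} gives $\int_\O Q\,dx\le\liminf_n\int_{\O_n}Q\,dx$.
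\end{rema}

\end{document}
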